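\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[section]{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Send}{\textsc{Send}}

\title{Exact Distributions of LP-Type Problems\\ on Indecisive Points in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{indecisive} point lies at one of $k$ given locations, chosen at random. J{\o}rgensen, L\"offler, and Phillips showed that the exact distribution of any LP-type problem of constant combinatorial dimension $\beta$, on $n$ indecisive points in general position, can be computed in $O(N^{\beta+1})$ time, where $N=nk$. We determine the complexity of this problem. We give:
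(1) a Las Vegas algorithm with expected time $O(N^\beta\log N)$ and a deterministic algorithm with time $O(N^\beta\log^2N)$, both valid for every such problem;
(2) a matching lower bound of $\Omega(N^\beta\log N)$ comparisons, even for randomized algorithms and unsorted output; and
(3) a polynomial algorithm, with time $O(N^{\beta^2+\beta+1})$, that needs no general position, together with a reduction showing that this case is as hard as counting cliques on $\beta^2/4$ vertices.
\end{abstract}

\section{Introduction}

Repeated measurements of an object rarely agree. When several readings are plausible, a quantity computed from the data is a random variable, and one would like to know its whole distribution.

Suppose, for example, that each of $n$ sensors has $k$ candidate positions, and that one transmitter must reach all of them. The range it needs is the radius of the smallest enclosing disk. There are $k^n$ ways to place the sensors, but each disk is determined by at most three of the $N=nk$ candidates, so only $O(N^3)$ disks occur. The probability of a disk depends on which candidates it contains, and scanning all candidates for each disk takes $O(N^4)$ time. For disks, geometry can replace the scan. We show that the scan can be avoided for every LP-type problem in general position, with no geometry at all.

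\subsection{The Input: Indecisive Constraints}

The input consists of $n$ independent indecisive points and an LP-type problem~\cite{SW92} on their $N$ locations. The value of any set of locations is attained by a \emph{basis} of at most $\beta$ of them. Linear programming, smallest enclosing balls, and bounding boxes are standard examples in fixed dimension. We distinguish two kinds of input.

\begin{itemize}
\item In \emph{general position} every set has exactly one basis. The bases then partition the subsets of the input into intervals; see Matou\v{s}ek and \v{S}kovro\v{n}~\cite{MS07} and Brise and G\"artner~\cite{BG09}. The algorithm of J{\o}rgensen, L\"offler, and Phillips~\cite{JLP12} relies on this, since it adds up one probability per basis.

\item In a \emph{degenerate} input a set may have several bases, and that sum overcounts. For instance, the disk around the corners of a square is determined by either diagonal. Geometric inputs can often be perturbed, but for abstract problems removing degeneracy can force the dimension to grow~\cite{MS07}.
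\end{itemize}

\subsection{The Output: Exact Distributions}

We ask for all possible values together with their exact probabilities; for approximations see~\cite{JLP12,HLPW14}. Theorem~4.2 of~\cite{JLP12} computes this distribution in $O(N^{\beta+1})$ time. To our knowledge this has remained the best bound for the whole class. Matou\v{s}ek~\cite{Mat95} showed how to walk through the bases by deleting one constraint at a time. Without a data structure for the problem at hand, however, each step takes linear time, which gives the same exponent.

A factor of about $N$ has been saved in particular geometric cases. Cabello and Chan~\cite{CC18} use an arrangement of planes to count the points outside all candidate smallest enclosing disks in cubic time. Xue, Li, and Janardan~\cite{XLJ16} use sweeping to compute the expected separation margin of stochastic points. An abstract LP-type problem has no arrangement to traverse.

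\subsection{Contributions}

In general position we compute the distribution in $O(N^\beta\log N)$ expected time, and the answer is always correct (Theorem~\ref{thm:main}). The algorithm never lists the violators of a basis. It obtains what it needs about them from bases of larger value, through an inclusion--exclusion identity in which all unwanted terms cancel. The running time is optimal, including the logarithm, among algorithms that access the problem by comparing values (Theorem~\ref{thm:lower}). Our deterministic version loses one further logarithmic factor.

For degenerate inputs we give what appears to be the first polynomial algorithm (Theorem~\ref{thm:degenerate}). Its exponent is quadratic in $\beta$. We show that the underlying inclusion--exclusion formula can have $\Omega(N^{\beta^2/4})$ terms, and that the problem encodes counting cliques on at least $\beta^2/4$ vertices (Theorem~\ref{thm:clique}).

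\section{Preliminaries}

We write $[\,\cdot\,]$ for the indicator of a condition. Throughout, $\beta\ge1$ is a constant on which hidden factors may depend.

\subsection{LP-Type Problems and Inclusion--Exclusion}

\paragraph{Bases.}
An \emph{LP-type problem} on a finite set $H$ is a function $f:2^H\to\mathbb{R}\cup\{\pm\infty\}$ such that for all $F\subseteq G\subseteq H$ and $h\in H$:
\begin{itemize}
\item (monotonicity) $f(F)\le f(G)$;
\item (locality) if $f(F)=f(G)$ and $f(G\cup\{h\})>f(G)$, then $f(F\cup\{h\})>f(F)$.
\end{itemize}
An element $h$ \emph{violates} $G$ if $f(G\cup\{h\})>f(G)$. A \emph{basis} is a set whose proper subsets all have smaller value. A basis $B\subseteq G$ with $f(B)=f(G)$ is a \emph{basis of $G$}; every $G$ has one. The problem has \emph{combinatorial dimension} at most $\beta$ if all bases have at most $\beta$ elements. It is in \emph{general position}, or nondegenerate, if every $G\subseteq H$ has exactly one basis.

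\paragraph{Closed sets.}
Let $C(G)\supseteq G$ be the set of elements that do not violate $G$. If $F\subseteq G$ and $f(F)=f(G)$, the two axioms give $C(F)=C(G)$. Adding the elements of $C(G)$ to $G$ one at a time therefore shows that $f(C(G))=f(G)$. We call the sets $C(G)$ \emph{closed}. Each equals $C(B)$ for some basis $B$, and for any basis $B$,
\begin{equation}\label{eq:interval}
B\text{ is a basis of }G\iff B\subseteq G\subseteq C(B).
\end{equation}
In general position, distinct bases $B$ and $B'$ satisfy
\begin{equation}\label{eq:order}
B\subseteq C(B')\implies f(B)<f(B').
\end{equation}
Indeed $f(B)\le f(C(B'))=f(B')$, and equality would give $C(B')$ two bases.

\paragraph{Expansions.}
For a finite set $U$, consider the functions $G\mapsto[G\subseteq X]$ on $2^U$, one for each $X\subseteq U$. By M\"obius inversion, every function $\phi$ on $2^U$ has a \emph{unique} expansion in them:
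\begin{equation}\label{eq:mobius}
\phi(G)=\sum_{X\subseteq U}\mu(X)\,[G\subseteq X],
\qquad\text{where}\qquad
\mu(X)=\sum_{X\subseteq G\subseteq U}(-1)^{|G\setminus X|}\phi(G).
\end{equation}
For an interval, multiplying out $\prod_{b\in B}(1-[b\notin G])$ gives
\begin{equation}\label{eq:ie}
[B\subseteq G\subseteq C]=\sum_{T\subseteq B}(-1)^{|T|}\,[G\subseteq C\setminus T].
\end{equation}

\subsection{Problem Statement}

Let $\cP=\{P_1,\ldots,P_n\}$, where $P_i=\{p_{i,1},\ldots,p_{i,k}\}$ and $k\ge2$. Let $H$ be the disjoint union of the $P_i$, and let $N=nk$. Each location $h$ has a weight $w(h)>0$, and each $P_i$ has total weight $1$. A random \emph{support} $Q$ contains one location from each $P_i$, chosen independently according to $w$. For $X\subseteq H$ put
\[
\Pi(X)=\Pr[Q\subseteq X]=\prod_{i=1}^n w(X\cap P_i).
\]
Given an LP-type problem $f$ on $H$, we want the \emph{distribution of $f$ over $\cP$}: the sorted list of the $O(N^\beta)$ possible values of $f(Q)$ with their cumulative probabilities. Binary search then returns $\Pr[f(Q)\le r]$ for any $r$ in $O(\log N)$ time.

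We use a RAM with words of $\Theta(\log N)$ bits. We assume that $f$ can be evaluated in constant time on sets of at most $\beta+1$ elements, and we only compare its values. In particular, all bases can be listed in $O(N^\beta)$ time, and $h\in C(B)$ can be tested in constant time. As in Theorem~4.2 of~\cite{JLP12}, an arithmetic operation on probabilities has unit cost. Appendix~\ref{app:ram} removes this convention from our main theorem.

\section{Exact Computations in General Position}

In this section $f$ is in general position. Let $p(B)$ be the probability that $B$ is the basis of $Q$. It suffices to compute all $p(B)$, since sorting and prefix sums then give the distribution.

\subsection{An Optimal Algorithm}

We solve the problem on larger and larger subsets of $H$. From the smaller subsets, each basis $B$ inherits a short description of part of $C(B)$. This description serves as an address at which $B$ collects a description of a larger part.

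\paragraph{Cancellation.}
For $U\subseteq H$ and a basis $B\subseteq U$, write $C_U(B)=C(B)\cap U$.

\begin{lemma}\label{lem:cancel}
For all $X\subseteq U\subseteq H$,
\[
\sum_{\text{bases }B\subseteq U}\ \sum_{T\subseteq B}(-1)^{|T|}\,[C_U(B)\setminus T=X]=[X=U].
\]
\end{lemma}
\begin{proof}
Every $G\subseteq U$ has exactly one basis, so by~\eqref{eq:interval} we have $\sum_B[B\subseteq G\subseteq C_U(B)]=1=[G\subseteq U]$. Expand the left side by~\eqref{eq:ie} and compare the coefficients of $[G\subseteq X]$.
\end{proof}

\paragraph{Groups and blocks.}
Let $k'$ be the least power of two with $k'\ge k$, and give $p_{i,j}$ the number $(i-1)k'+(j-1)$. Let $L$ be the least integer with $2^L\ge nk'$, so that $2^L<4N$. For $0\le\ell\le L$ and $0\le a<2^{L-\ell}$, the locations with numbers in $[a2^\ell,(a+1)2^\ell)$ form a \emph{group of level $\ell$}. Groups may be empty. A group of level $\ell\ge1$ is the union of two groups of level $\ell-1$, its \emph{halves}. The nonempty groups of level $\log_2k'$ are the sets $P_i$, and the only group of level $L$ is $H$.

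A \emph{block of level $\ell$} is a set of at most $\beta$ groups of that level, which we identify with their union. Such unions are a standard way to decompose a problem; see for instance Chan~\cite{Cha99}. On each level, every basis lies in some block. There are $O(2^{(L-\ell)\beta})$ blocks of level $\ell$, and each contains $O(2^{\ell\beta})$ bases. Hence each level has $O(N^\beta)$ pairs consisting of a block and a basis inside it.

\paragraph{Signatures.}
We describe the part of a set $X$ in a group $g$ by a \emph{signature} $s_g(X)$. This is an integer of $O(\log N)$ bits that depends only on $X\cap g$. We need three properties.
\begin{itemize}
\item[(S1)] From $s_g(X)$ and $h\in X\cap g$ we can compute $s_g(X\setminus\{h\})$ in time $\tau$.
\item[(S2)] From the signatures of $X$ on the halves of $g$ we can compute $s_g(X)$ in constant time.
\item[(S3)] For fixed $X,Y$ with $X\cap g\ne Y\cap g$, we have $\Pr[s_g(X)=s_g(Y)]\le N^{-\beta}$.
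\end{itemize}
Two standard constructions will do. The first is a fingerprint in the style of Karp and Rabin~\cite{KR87}. Choose independent uniform integers $z(h)$ of $\lceil\beta\log_2N\rceil$ bits, and put $s_g(X)=\sum_{h\in X\cap g}z(h)$. Then $\tau=O(1)$. For (S3), fix all $z(h)$ except for one element of $g$ on which $X$ and $Y$ differ. With this construction we implement dictionaries by universal hashing~\cite{CW79}.

The second is deterministic naming~\cite{KMR72,ST94}. On level $0$ put $s_g(X)=|X\cap g|$. On higher levels, $s_g(X)$ is the \emph{name} of the ordered pair of signatures on the halves of $g$. A pair receives the next unused integer as its name when it first occurs, and two tables translate between pairs and names. By induction on the level, signatures on $g$ are equal exactly when the subsets of $g$ are equal. To delete $h$, unpack the pairs along the path from $g$ down to $h$ and rename them on the way back. This takes $O(\log N)$ table operations. We will create only polynomially many names, so all keys have $O(\log N)$ bits. We implement tables and dictionaries as arrays of polynomial size, which need not be initialized~\cite[Exercise~2.12]{AHU74}. Thus $\tau=O(\log N)$.

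In either case we precompute $s_g(H)$ for all groups $g$ by (S2).

\paragraph{Processing one block.}
The \emph{level-$\ell$ key} of a basis $B$ is
\[
\bigl(\Gamma,\ (s_g(C(B)))_{g\in\Gamma}\bigr),
\]
where $\Gamma$ is the set of level-$\ell$ groups that meet $B$. Fix a block $U$ of level $\ell\ge1$, and suppose that we know the level-$(\ell-1)$ keys of the bases in $U$. The groups of $U$ have at most $2\beta$ halves. The \emph{label} $\lambda(X)$ of a set $X\subseteq U$ is the vector of its signatures on all these halves. Our goal is to find $\lambda(C_U(B))$ for every basis $B\subseteq U$.

We say that $X\subseteq U$ \emph{matches} $B$ if $B\subseteq X$ and $s_g(X)=s_g(C(B))$ for every half $g$ that meets $B$. Each basis has an accumulator $a(B)$, which is an integer vector. For a sign $\sigma$, the operation $\Send(X,\sigma)$ adds $\sigma\lambda(X)$ to the accumulator of every basis in $U$ that $X$ matches. To carry it out, we try each set $\Gamma$ of at most $\beta$ halves and retrieve from a dictionary the bases with key $(\Gamma,(s_g(X))_{g\in\Gamma})$. We then test which of them are contained in $X$.

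Algorithm~\ref{alg:block} sends only $U$ and sets of the form $C_U(B)\setminus T$. Such a set is represented by $B$, $T$, and its label, so each containment test takes constant time.

\begin{algorithm}[ht]
\caption{Compute $\lambda(C_U(B))$ for all bases $B$ in a block $U$.}\label{alg:block}
\begin{algorithmic}[1]
\STATE Store the bases $B\subseteq U$ under their level-$(\ell-1)$ keys, and set all $a(B)=0$.
\STATE $\Send(U,+1)$.
\FOR{each basis $B\subseteq U$, in nonincreasing order of $f(B)$}
  \STATE Report the current value of $a(B)$ as $\lambda(C_U(B))$.
  \FOR{each $T\subseteq B$}
    \STATE Compute $\lambda(C_U(B)\setminus T)$ from the reported label by (S1).
    \STATE $\Send(C_U(B)\setminus T,\,-(-1)^{|T|})$.
  \ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:block}
Algorithm~\ref{alg:block} reports the correct labels, whether or not signatures collide. It takes $O(\tau2^{\ell\beta})$ time, in expectation for random signatures and in the worst case for deterministic ones.
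\end{lemma}
\begin{proof}
The sequence of signed sets in lines 2 and 7 is determined by $U$ and the order of the bases. By Lemma~\ref{lem:cancel}, the signs with which any set $X$ occurs in the whole sequence add up to zero.

Fix a basis $B\subseteq U$, and assume by induction that all earlier reports were correct. Then all sets sent before the turn of $B$ carried correct labels. A set sent during or after this turn has the form $C_U(B')\setminus T$ with $f(B')\le f(B)$. If it contains $B$, then $B'=B$ by~\eqref{eq:order}, and so $T=\emptyset$. From the turn of $B$ on, therefore, exactly one superset of $B$ is sent, namely $C_U(B)$ with sign $-1$. It follows that for every $X\supseteq B$, the signs with which $X$ was sent \emph{before} this turn add up to $[X=C_U(B)]$.

The label of $X$, and whether $X$ matches $B$, depend only on the set $X$ and not on its representation. Every set that matches $B$ contains $B$, and $C_U(B)$ matches $B$. Hence in line 4,
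\[
a(B)=\sum_{X\text{ matches }B}[X=C_U(B)]\,\lambda(X)=\lambda(C_U(B)).
\]

For the running time, there are $O(2^{\ell\beta})$ calls of $\Send$. Each needs $O(\tau)$ time for its label and makes at most $4^\beta$ dictionary queries. Consider the query for $X$ and $\Gamma$, and let $W$ be the union of $\Gamma$. A basis $B\subseteq W$ with $C(B)\cap W=X\cap W$ is the basis of $X\cap W$ by~\eqref{eq:interval}, so there is at most one. The set $X$ does not depend on the random choices, so by (S3) each of the other $O(N^\beta)$ bases is retrieved with probability at most $N^{-\beta}$. A query thus retrieves $O(1)$ bases in expectation. With deterministic signatures it retrieves at most one.
\end{proof}

\paragraph{Processing all levels.}
We first list and sort all bases in $O(N^\beta\log N)$ time. A level-$0$ group $g$ that meets $B$ is contained in $B$, so $s_g(C(B))=s_g(H)$. This gives the level-$0$ keys.

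For $\ell=1,\ldots,L$ we go through the sorted list and append each basis to the list of every level-$\ell$ block that contains it. These blocks are found by adding groups to those that meet the basis, so this takes $O(N^\beta)$ time. We then run Algorithm~\ref{alg:block} on each block. The label reported for $B$ in any one block containing $B$ yields its level-$\ell$ key by (S2). By Lemma~\ref{lem:block} a level takes $O(\tau N^\beta)$ time, and all levels take $O(\tau N^\beta\log N)$ time.

\paragraph{Recovering the probabilities.}
We may append a constant number of real coordinates to the labels, without changing the definition of matching. The proof of Lemma~\ref{lem:block} applies to any coordinate that depends only on $X$, is known for $X=U$, and can be updated in line~6. We use this twice.

First, a block of level $\log_2k'$ consists of at most $\beta$ of the sets $P_i$. For each of them we append $w(X\cap P_i)$, which is updated by subtracting $w(T\cap P_i)$. We thereby learn $w(C(B)\cap P_i)$ for every basis $B$ and every $P_i$ that meets $B$.

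Second, we process the top block $U=H$ once more, with the coordinate $\Pi(X)$ appended. We have $\Pi(H)=1$, and for $T\subseteq B$,
\begin{equation}\label{eq:update}
\Pi(C(B)\setminus T)=\Pi(C(B))\prod_{i:\,P_i\cap T\ne\emptyset}
\frac{w(C(B)\cap P_i)-w(T\cap P_i)}{w(C(B)\cap P_i)}.
\end{equation}
The denominators were computed in the first step, and they are positive because $T\subseteq C(B)$. So this update takes constant time. Finally, \eqref{eq:interval} and~\eqref{eq:ie} give
\[
p(B)=\sum_{T\subseteq B}(-1)^{|T|}\,\Pi(C(B)\setminus T).
\]
The lists and keys of a level can be discarded once the next level is done. We have proved our main result.

\begin{theorem}\label{thm:main}
Let $\cP$ consist of $n$ indecisive points with $k$ locations each, and let $N=nk$. Let $f$ be an LP-type problem on these locations, in general position and of combinatorial dimension at most $\beta$. A Las Vegas algorithm computes the exact distribution of $f$ over $\cP$ in $O(N^\beta\log N)$ expected time and $O(N^\beta)$ space. A deterministic algorithm computes it in $O(N^\beta\log^2N)$ time and polynomial space.
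\end{theorem}

If each basis determines a shape, the list of pairs $(B,p(B))$ is the weighted list of shapes that~\cite{JLP12} uses to answer shape inclusion probability queries exactly. That list is now built within the same bounds.

\subsection{A Matching Lower Bound}

Consider algorithms that learn about $f$ only by comparing $f(G)$ with $f(G')$, for sets $G,G'\subseteq H$ of any size. A violation test is such a comparison. The model contains our algorithms and that of~\cite{JLP12}. We require only that the algorithm output the pairs $(B,p(B))$ with $p(B)>0$, in any order.

\begin{theorem}\label{thm:lower}
Let $n\ge2\beta$ and $k\ge2$, and let all weights be $1/k$. Any randomized algorithm that is correct with probability at least $2/3$ on every LP-type problem in general position of dimension at most $\beta$ makes $\Omega(N^\beta\log N)$ comparisons in the worst case. The same bound holds for the expected number of comparisons of a Las Vegas algorithm.
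\end{theorem}
\begin{proof}
Let $m=\lfloor n/\beta\rfloor\ge2$, and form disjoint sets $H_1,\ldots,H_\beta$, each the union of $m$ of the $P_i$. The remaining locations will not affect $f$. Call an order of $H_j$ \emph{regular} if it consists of $k$ rounds, each containing one location of each of the $m$ points, and the first round lists the locations $p_{i,1}$ by increasing $i$. There are $((k-1)!)^m(m!)^{k-1}$ regular orders.

Fix regular orders of $H_1,\ldots,H_{\beta-1}$. Let $x_j(G)$ be the largest rank in $G\cap H_j$, or $0$ if this set is empty, and put $x(G)=(x_1(G),\ldots,x_{\beta-1}(G))$. For every possible vector $x$ choose a regular order $\prec_x$ of $H_\beta$. Let $y(G)$ be the largest rank in $G\cap H_\beta$ under $\prec_{x(G)}$, or $0$. Define $f(G)=(x(G),y(G))$, read as an integer in base $mk+1$.

Adding an element either increases $x(G)$ lexicographically, or keeps $x(G)$ and does not decrease $y(G)$. So $f$ is monotone. The violators of $G$ are determined by $f(G)$, so $f$ is local. A subset of $G$ has value $f(G)$ exactly when it contains the at most $\beta$ elements that attain the maxima. Hence $f$ is in general position and has dimension at most $\beta$.

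In a regular order of $H_j$, the location at position $a$ of round $u\ge2$ is the last element of $Q\cap H_j$ with probability
\[
u^{a-1}(u-1)^{m-a}/k^m>0.
\]
These numbers increase strictly within a round, and the last of one round equals the first of the next. They therefore determine the order up to $k-2$ swaps of adjacent elements. So the regular orders produce at least
\[
D=((k-1)!)^m(m!)^{k-1}/2^{k-2}\ \ge\ ((k-1)!)^m\,(m!/2)^{k-1}
\]
different assignments of probabilities to locations. Using the first factor if $k\ge m$ and the second otherwise, we get $\log D=\Omega(N\log N)$.

There are $(m(k-1))^{\beta-1}=\Omega(N^{\beta-1})$ vectors $x$ whose entries all exceed $m$. For each of them, the probabilities of the bases with $x(B)=x$ are those produced by $\prec_x$, multiplied by the fixed positive number $\Pr[x(Q)=x]$. The orders $\prec_x$ can be chosen separately. We obtain $M=2^{\Omega(N^\beta\log N)}$ problems with pairwise different outputs.

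A deterministic algorithm with $q$ comparisons has at most $3^q$ outputs, so it is correct on at most $3^q$ of these problems. Averaging over the random choices of a randomized algorithm gives $3^q\ge2M/3$. For a Las Vegas algorithm, stop after three times its worst-case expected number of comparisons and apply Markov's inequality.
\end{proof}

\section{Exact Computations on Degenerate Inputs}

We now drop general position. For a threshold $r$, let $\mu_r(X)$ be the coefficients of the function $G\mapsto[f(G)\le r]$ on $2^H$ in the expansion~\eqref{eq:mobius}. Taking expectations gives
\begin{equation}\label{eq:cdf}
\Pr[f(Q)\le r]=\sum_{X\subseteq H}\mu_r(X)\,\Pi(X).
\end{equation}
In general position this sum has $O(N^\beta)$ nonzero coefficients, by~\eqref{eq:interval} and~\eqref{eq:ie}. We show that their number is always polynomial, but that the exponent can be much larger than $\beta$. For short inclusion--exclusion formulas in other settings, see Goaoc et al.~\cite{GMPST12}.

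\subsection{A Polynomial Time Algorithm}

\paragraph{Few coefficients are nonzero.}
For a family $\cK$ of sets, let $\chi(\cK)=\sum_{G\in\cK}(-1)^{|G|}$. The case $d=2$ of the next lemma also follows from Barmak's result that star clusters in clique complexes are contractible~\cite{Bar10}.

\begin{lemma}\label{lem:euler}
Let $\cK$ be a family of subsets of a finite set $V$ that is closed under taking subsets. Suppose that every minimal non-member of $\cK$ has at most $d$ elements, where $d\ge1$, and that $\chi(\cK)\ne0$. Then some nonempty collection of at most $d$ maximal members of $\cK$ has empty intersection.
\end{lemma}
\begin{proof}
We use induction on $d$. Since $\chi(\cK)\ne0$, there is a maximal member $F$. If $F=\emptyset$ we are done, so assume $F\ne\emptyset$. For $A\subseteq V\setminus F$ let $\cK_A=\{G\subseteq F: G\cup A\in\cK\}$. Then
\[
\chi(\cK)=\sum_{A\subseteq V\setminus F}(-1)^{|A|}\chi(\cK_A),
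\]
so we can fix $A$ with $\chi(\cK_A)\ne0$. This family is neither empty nor all of $2^F$, so it has a nonempty minimal non-member in $2^F$.

Let $G\subseteq F$ be any minimal non-member of $\cK_A$. Then $G\cup A$ contains a minimal non-member $S$ of $\cK$. The set $S\cap F\subseteq G$ is not in $\cK_A$, so it equals $G$. Also $S\not\subseteq F$, because $F\in\cK$. Hence $|G|\le d-1$. For $d=1$ this is a contradiction, which settles the base case.

For $d\ge2$, induction gives maximal members $G_1,\ldots,G_j$ of $\cK_A$ with empty intersection, where $j\le d-1$. Extend each $G_i\cup A$ to a maximal member $F_i$ of $\cK$. The set $F_i\cap F$ is in $\cK_A$ and contains $G_i$, so it equals $G_i$. Therefore $F\cap F_1\cap\cdots\cap F_j=\emptyset$.
\end{proof}

Let $\cX$ be the family of all intersections of between $1$ and $\beta$ closed sets. There are $O(N^\beta)$ closed sets, so $|\cX|=O(N^{\beta^2})$.

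\begin{lemma}\label{lem:support}
If $\mu_r(X)\ne0$ for some $r$, then $X\in\cX$.
\end{lemma}
\begin{proof}
Let $\cK=\{G\subseteq H\setminus X: f(G\cup X)\le r\}$. By~\eqref{eq:mobius}, $\chi(\cK)=\mu_r(X)$. If $G\subseteq H\setminus X$ is a non-member and $B$ is a basis of $G\cup X$, then $B\setminus X\subseteq G$ is a non-member too. So minimal non-members have at most $\beta$ elements. If $G$ is a maximal member, then $G\cup X=C(G\cup X)$ is closed. Apply Lemma~\ref{lem:euler} with $d=\beta$.
\end{proof}

\paragraph{One recurrence for all thresholds.}
We do not need to compute the coefficients themselves. Define numbers $\pi(X)$ for $X\in\cX$ by the equations
\begin{equation}\label{eq:pi}
\sum_{Y\in\cX:\ X\cap C(Y)=Y}\pi(Y)=\Pi(X)\qquad(X\in\cX).
\end{equation}
The sum contains the term $Y=X$, and in all other terms $Y$ is a proper subset of $X$. So the equations determine $\pi$, in order of increasing size.

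\begin{lemma}\label{lem:pi}
For every $r$, the probability $\Pr[f(Q)\le r]$ is the sum of $\pi(Y)$ over the closed sets $Y$ with $f(Y)\le r$.
\end{lemma}
\begin{proof}
We claim that for every $Y\subseteq H$,
\begin{equation}\label{eq:fiber}
\sum_{X:\ X\cap C(Y)=Y}\mu_r(X)=[Y=C(Y)\text{ and }f(Y)\le r].
\end{equation}
If $f(Y)>r$, then $\mu_r(X)=0$ for all $X\supseteq Y$ by~\eqref{eq:mobius}, and both sides vanish. Otherwise every $G\subseteq C(Y)$ has value at most $r$. On these sets $G$ we thus have
\[
\sum_X\mu_r(X)\,[G\subseteq X\cap C(Y)]=1=[G\subseteq C(Y)].
\]
Expansions on $2^{C(Y)}$ are unique, and comparing the coefficients of $[G\subseteq Y]$ proves~\eqref{eq:fiber}.

By Lemma~\ref{lem:support}, the sums in~\eqref{eq:cdf} and~\eqref{eq:fiber} may be restricted to $X\in\cX$. Substituting~\eqref{eq:pi} into~\eqref{eq:cdf} gives
\[
\Pr[f(Q)\le r]=\sum_{Y\in\cX}\pi(Y)\sum_{X\in\cX:\ X\cap C(Y)=Y}\mu_r(X).
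\]
A set $Y$ is closed exactly when $Y=C(Y)$, and all closed sets lie in $\cX$. So~\eqref{eq:fiber} finishes the proof.
\end{proof}

We store the members of $\cX$ as bit vectors in a binary trie. For each $Y\in\cX$ we identify $C(Y)$ in $O(N^\beta)$ time, by finding a basis of largest value inside $Y$. To list the terms of~\eqref{eq:pi} for a given $X$, we try each closed set $C$, look up $Y=X\cap C$ in $O(N)$ time, and keep $Y$ if $Y\in\cX$ and $C(Y)=C$. This takes $O(N^{\beta+1})$ time for each $X$. Sorting the closed sets and taking prefix sums, we obtain the following.

\begin{theorem}\label{thm:degenerate}
For every LP-type problem $f$ of combinatorial dimension at most $\beta$, degenerate or not, the exact distribution of $f$ over $\cP$ can be computed deterministically in $O(N^{\beta^2+\beta+1})$ time.
\end{theorem}

\subsection{Hardness Results}

We relate the quadratic exponent to the following problem.

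\begin{problem}\label{prb:clique}
Given a $t$-partite graph with parts $P_1,\ldots,P_t$ of $k$ vertices each, count its cliques on $t$ vertices.
\end{problem}

\begin{theorem}\label{thm:clique}
Let $\beta\ge2$, $m=\lfloor\beta/2\rfloor$, and $t=m(\beta-m+1)$, so that $t\ge\beta^2/4$.
\begin{itemize}
\item[(a)] Problem~\ref{prb:clique} reduces to $2^m-1$ computations of a single value $\Pr[f(Q)\le r]$, each for an LP-type problem $f$ of dimension at most $\beta$ on $t$ indecisive points with $k$ equally likely locations.
\item[(b)] For every $k$ there are such $f$ and $r$ for which $\mu_r(X)\ne0$ for $\Omega(N^t)$ sets $X$.
\end{itemize}
\end{theorem}
\begin{proof}
The parts are the indecisive points. Divide $H$ into layers $H_1,\ldots,H_m$, where $H_i$ is the union of $\beta-2(i-1)$ parts; these numbers add up to $t$. Let $\cK_i$ be the family of sets $G\subseteq H$ in which each vertex of $G\cap H_i$ is adjacent to all other vertices of $G\cap(H_i\cup\cdots\cup H_m)$. A set is a clique exactly when it lies in every $\cK_i$. A set outside $\cK_i$ contains a pair outside $\cK_i$.

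For a nonempty $I\subseteq\{1,\ldots,m\}$ we define $f_I$ as follows. If $G$ lies in no $\cK_i$ with $i\in I$, put $f_I(G)=\infty$. Otherwise take the least $i\in I$ with $G\in\cK_i$, let $A=G\cap H_i$, and put $f_I(G)=(i,|A|,A)$. These triples are ordered lexicographically and encoded as integers. On sets of constant size, $f_I$ is evaluated in constant time from the adjacency matrix.

To check the axioms, assign to each triple $(i,|A|,A)$ with $i\in I$ and $A\subseteq H_i$ a clique the set
\[
H_1\cup\cdots\cup H_{i-1}\ \cup\ A\ \cup\ \{v\in H_{i+1}\cup\cdots\cup H_m: v\text{ is adjacent to all of }A\}.
\]
Assign $H$ to the value $\infty$. A set $G$ is contained in a set with index $i$ exactly when $G\in\cK_i$, and the smallest choice of $A$ is then $G\cap H_i$. So $f_I(G)$ is the least value whose assigned set contains $G$. This shows that $f_I$ is monotone. It also shows that the violators of $G$ are the elements outside that set. They are determined by $f_I(G)$, so $f_I$ is local.

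Next we bound the dimension. If $f_I(G)=(i,|A|,A)$, take $A$ together with one pair in $G$ outside $\cK_j$ for each $j\in I$ with $j<i$. This subset of $G$ has the same value as $G$. The clique $A$ has at most one vertex per part, so the subset has at most $\beta-2(i-1)+2(i-1)=\beta$ elements. If $f_I(G)=\infty$, one pair for each $j\in I$ suffices, giving at most $2m\le\beta$ elements.

Let $r$ be finite and larger than all encoded triples. Then $f_I(G)\le r$ exactly when $G\in\bigcup_{i\in I}\cK_i$. Inclusion--exclusion gives, for every $G\subseteq H$,
\begin{equation}\label{eq:clique}
[G\text{ is a clique}]=\sum_{I\ne\emptyset}(-1)^{|I|+1}\,[f_I(G)\le r].
\end{equation}
Putting $G=Q$, taking expectations, and multiplying by $k^t$ proves (a).

For (b), use the complete $t$-partite graph. It has $k^t$ maximal cliques, and by~\eqref{eq:mobius} each has coefficient $1$ in the expansion of the left side of~\eqref{eq:clique}. So one of the functions on the right has at least $k^t/2^m=\Omega(N^t)$ nonzero coefficients.
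\end{proof}

By part (b), the bound of $O(N^{\beta^2})$ terms is tight up to a factor of $4$ in the exponent. By part (a), a running time of $O(N^{\beta+1})$ for all degenerate inputs would solve Problem~\ref{prb:clique} in $O(k^{2\sqrt t+1})$ time for these values of $t$. We state this only as a reduction. The Exponential Time Hypothesis, which would have turned it into a lower bound, has recently been reported to be false; see~\cite{MIT26}.

\section{Conclusions}

In general position, the exact distribution of an LP-type problem on indecisive points takes $\Theta(N^\beta\log N)$ expected time in the comparison model. Without general position it can still be computed in polynomial time, although its inclusion--exclusion formula may have $N^{\Theta(\beta^2)}$ terms.

Two gaps remain. Our deterministic algorithm is slower than the lower bound by a factor of $\log N$, which comes entirely from updating signatures. For degenerate inputs, we have shown that the exponent of the largest possible number of terms lies between $\beta^2/4$ and $\beta^2$, and we have not determined the optimal running time.

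\begin{thebibliography}{99}
\bibitem{AHU74} A.~V. Aho, J.~E. Hopcroft, and J.~D. Ullman. \emph{The Design and Analysis of Computer Algorithms}. Addison-Wesley, 1974.
\bibitem{Bar10} J.~A. Barmak. Star clusters in independence complexes of graphs. arXiv:1007.0418, 2010.
\bibitem{BG09} Y. Brise and B. G\"artner. Clarkson's algorithm for violator spaces. arXiv:0906.4706, 2009.
\bibitem{CC18} S. Cabello and T.~M. Chan. Computing Shapley values in the plane. arXiv:1804.03894, 2018.
\bibitem{CW79} J.~L. Carter and M.~N. Wegman. Universal classes of hash functions. \emph{J. Comput. Syst. Sci.} 18, 1979.
\bibitem{Cha99} T.~M. Chan. Geometric applications of a randomized optimization technique. \emph{Discrete Comput. Geom.} 22, 1999.
\bibitem{GMPST12} X. Goaoc, J. Matou\v{s}ek, P. Pat\'ak, Z. Safernov\'a, and M. Tancer. Simplifying inclusion--exclusion formulas. arXiv:1207.2591, 2012.
\bibitem{HLPW14} L. Huang, J. Li, J.~M. Phillips, and H. Wang. $\epsilon$-Kernel coresets for stochastic points. arXiv:1411.0194, 2014.
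\bibitem{JLP12} A. J{\o}rgensen, M. L\"offler, and J.~M. Phillips. Geometric computations on indecisive and uncertain points. arXiv:1205.0273, 2012.
\bibitem{KMR72} R.~M. Karp, R.~E. Miller, and A.~L. Rosenberg. Rapid identification of repeated patterns in strings, trees and arrays. In \emph{Proc. STOC}, 1972.
\bibitem{KR87} R.~M. Karp and M.~O. Rabin. Efficient randomized pattern-matching algorithms. \emph{IBM J. Res. Dev.} 31, 1987.
\bibitem{Mat95} J. Matou\v{s}ek. On geometric optimization with few violated constraints. \emph{Discrete Comput. Geom.} 14, 1995.
\bibitem{MS07} J. Matou\v{s}ek and P. \v{S}kovro\v{n}. Removing degeneracy may require a large dimension increase. \emph{Theory of Computing} 3:159--177, 2007.
\bibitem{MIT26} MIT Hardness Group, J. Brunner, E.~D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, and J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.
\bibitem{SW92} M. Sharir and E. Welzl. A combinatorial bound for linear programming and related problems. In \emph{Proc. STACS}, 1992.
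\bibitem{ST94} R. Sundar and R.~E. Tarjan. Unique binary-search-tree representations and equality testing of sets and sequences. \emph{SIAM J. Comput.} 23, 1994.
\bibitem{XLJ16} J. Xue, Y. Li, and R. Janardan. On the separability of stochastic geometric objects, with applications. arXiv:1603.07021, 2016.
\end{thebibliography}

\appendix
\section{Theorem~\ref{thm:main} with Long Numbers}\label{app:ram}

Suppose that the weights are positive integers of $O(\log N)$ bits, not normalized, and that we pay for every word operation. We output each probability as an integer numerator over the common denominator $\Pi(H)=\prod_iw(P_i)$. This denominator takes $O(n^2)$ time to compute, and it is the initial value of the coordinate $\Pi$.

Signatures and the sums $w(X\cap P_i)$ still occupy $O(1)$ words. Long numbers occur only from the last run of Algorithm~\ref{alg:block} on, and they occupy $O(n)$ words. They are added and subtracted, and in~\eqref{eq:update} they are multiplied and exactly divided by integers of $O(1)$ words. Each such operation takes $O(n)$ time. There are $O(N^\beta)$ of them, in expectation for random signatures.

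The bounds of Theorem~\ref{thm:main} therefore become $O(N^\beta(n+\log N))$ expected time and $O(N^\beta(n+\log^2N))$ deterministic time. The added term $nN^\beta$ equals the bound on the size of the output in~\cite{JLP12}.

\end{document}
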